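# Sharp nucleation thresholds in jigsaw percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In jigsaw percolation, the pieces of a deterministic puzzle graph on $N$ vertices are joined with the help of an Erdős–Rényi people graph of density $p$. We determine the leading term of the critical probability $p_c$ for two large classes of puzzles. If the puzzles converge locally to a vertex-transitive graph $G$, then $p_c\log N$ converges to a constant given by a variational formula for site percolation on $G$. This covers the two-dimensional torus. For a class of puzzles of large degree, which includes hypercubes and Hamming graphs, the constant is explicit. The transition is sharp in both cases. We also find the best possible lower bound on $p_c$ in terms of the maximum degree. These results sharpen the general theorems of Gravner and Sivakoff and settle three of their open problems.

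2020 *Mathematics Subject Classification*: 60K35, 05C80

*Key words and phrases*: jigsaw percolation, nucleation, sharp transition, large deviations

## 1. Introduction

Jigsaw percolation, introduced by Brummitt, Chatterjee, Dey and Sivakoff [BCDS], runs on two graphs with a common set $V$ of $N$ vertices. The **puzzle graph** is connected and deterministic. The **people graph** contains each pair of vertices independently with probability $p$. One starts from the partition of $V$ into singletons and merges clusters for as long as possible, using one of two rules.

- **Basic rule.** Two clusters merge if a puzzle edge and a people edge run between them.
- **Adjacent-Edge (AE) rule.** They merge if some vertex of one has both a puzzle neighbor and a people neighbor in the other.

The event that a single cluster remains is $\mathtt{Solve}$, and $p_c$ is defined by $\mathbb P_{p_c}(\mathtt{Solve})=1/2$. The transition is **sharp** if, for every $\epsilon>0$, the probability of $\mathtt{Solve}$ tends to $0$ at $(1-\epsilon)p_c$ and to $1$ at $(1+\epsilon)p_c$. All our results hold for both rules.

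We also use **local growth** from a set $A$. It repeatedly adds to the current set a vertex that has both a puzzle neighbor and a people neighbor in that set.

Gravner and Sivakoff [GS] proved that a puzzle of maximum degree $D$ is unlikely to be solved when $pD\log N\le 1/30$. They matched this up to a constant factor for tori, range-$r$ lattices, hypercubes and Hamming graphs. For the ring they showed that $p_c\log N\to\pi^2/6$, and for the torus $\mathbb Z_n^2$ that $0.0388<p_c\log n<0.303$. As far as we know, these bounds have not been improved.

When the puzzle is itself an Erdős–Rényi graph, with mean degree $D$, the order of $p_c$ was found by Bollobás, Riordan, Slivken and Smith [BRSS]. Cooley, Kapetanopoulos and Makai [CKM] then located the threshold for the basic rule at $1/(4D\log N)$, provided both graphs are connected.

### 1.1 Results for general puzzle graphs

For $D\ge2$, put $b=D-1$ and
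$$
\Phi(x,r)=\log r-b\log\big(1+(1-e^{-x})(r-1)\big)-(b-1)x(r-1),\qquad
\lambda_D=\int_0^\infty\sup_{r\ge1}\Phi(x,r)\,dx .
$$
Then $\lambda_2=\pi^2/6$. We show in Section 3 that $\lambda_D\ge 1/(4D-6)$ and that $4D\lambda_D\to1$.

**Theorem 1.** *Let the puzzle have maximum degree at most $D=D(N)$, and fix $\epsilon>0$. If $p\le(1-\epsilon)\lambda_D/\log N$, then $\mathbb P_p(\mathtt{Solve})\to0$.*

Thus $1/30$ may be replaced by any constant below $1/4$. The bound is optimal for each fixed $D$ by Theorem 2, and as $D\to\infty$ by Theorem 3.

### 1.2 Results for puzzles of bounded degree

Let $G$ be an infinite, connected, locally finite, vertex-transitive graph with root $o$. The puzzles **converge to** $G$ if, for each $R$ and all large $N$, every ball of radius $R$ in the puzzle is isomorphic, as a rooted graph, to the ball $B(o,R)$ of $G$.

Give the vertices of $G$ independent exponential weights of mean $1$. Let $Y(x)$ count the vertices $v\ne o$ reachable from $o$ by a path whose vertices after $o$ have weights at most $x$. Thus $Y(x)+1$ is the size of a site percolation cluster at density $1-e^{-x}$. Define
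$$
\lambda(G)=\sup\Big\{\int x\,\mu(dx)\;:\;\mathbb E\exp\int Y(x)\,\mu(dx)<\infty\Big\},
$$
where $\mu$ ranges over finite measures on $(0,\infty)$ with bounded support. Let $\mathtt{Grow}$ be the event that local growth from $o$ covers $G$.

**Theorem 2.** *If the puzzles converge to $G$, then*
$$p_c\log N\to\lambda(G),$$
*with sharp transition. Moreover,*
$$\lim_{p\to0}p\log\mathbb P_p(\mathtt{Grow})=-\lambda(G),$$
*and the same holds with $\mathtt{Grow}$ replaced by the event that local growth reaches $p^{-2}$ vertices. If $G$ has degree $D$, then $\lambda_D\le\lambda(G)\le\pi^2/6$, and $\lambda(G)=\lambda_D$ for the $D$-regular tree.*

The theorem applies to $\mathbb Z_n^d$ with any fixed $d$ and fixed range, and to $D$-regular graphs of diverging girth. By compactness, it gives a sharp transition for every sequence of vertex-transitive puzzles of bounded degree.

For the torus $\mathbb Z_n^2$ we get $p_c\log n\to\lambda(\mathbb Z^2)/2\ge 0.05$. The probability of reaching $p^{-2}$ vertices is computable in finite time, so both parts of Open problem (i) of [GS] have positive answers. The tree case answers their Open problem (iii).

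### 1.3 Results for puzzles of large degree

Write $\Gamma(A)$ for the set $A$ together with its puzzle neighbors.

**Theorem 3.** *Fix $c>0$ and $\alpha>2$. Let the puzzle be $D$-regular with $D\to\infty$. Assume that*

- *$|\Gamma(v)\setminus\Gamma(u)|\sim b$ uniformly over adjacent $u,v$, for some $b=b(N)\ge cD$; and*
- *distinct nonadjacent vertices have at most $D/(\log D)^\alpha$ common neighbors.*

*Then $p_c\sim 1/(4b\log N)$, with sharp transition.*

No symmetry or expansion is assumed. The first two examples below answer Open problem (iv) of [GS] to leading order.

| Puzzle | Regime | Leading term of $p_c$ |
|---|---|---|
| Hypercube $\{0,1\}^n$ | $n\to\infty$ | $1/(4n^2\log 2)$ |
| Hamming graph on $\mathbb Z_n^d$ | $d,n\ge2$, $n^d\to\infty$ | $1/(4d(d-1)(n-1)\log n)$ |
| Lattice torus $\mathbb Z_n^d$ | $n\ge3$, $d\to\infty$ | $1/(8d^2\log n)$ |

The theorem fails for every $\alpha<2$. Take the point–hyperplane incidence graph of a projective space over $\mathbb F_q$, with $q$ a large constant times $(\log N)^\alpha$. Its codegrees are at most $D/q$ and $N\sim2qD$. The people graph is therefore disconnected with high probability when $p=O(1/(D\log N))$.

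Several ingredients come from earlier work. Sprinkling to finish from a large cluster, and a comparison of local growth with site percolation, appear in [BCDS, GS]. Stopping at the first large cluster goes back to [AL]. Letting a larger cluster absorb a smaller one is an idea of [CKM]. Section 6 borrows from [BRSS] the doubling step and the discarding of failed trials. Our weights resemble Sellke's construction for epidemics [Sel], and Lemma 4.2 is a bound of tree-graph type [AN].

Section 2 collects tools and Section 3 treats the tree. Section 4 contains the lower bounds on $p_c$. Sections 5 and 6 complete the proofs of Theorems 2 and 3.

## 2. Preliminaries

The words neighbor, connected, component and ball refer to the puzzle. A pair of vertices is **open** if it is a people edge. A sequence of distinct vertices is **connected** if each term after the first has a neighbor among its predecessors. In a graph of maximum degree $D$, a vertex lies in at most $\binom{kD}{k-1}\le(2eD)^{k-1}$ subtrees with $k\ge2$ vertices, as one sees by recording a breadth-first search.

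An allowed merge remains allowed when the two clusters are enlarged. So the final partition does not depend on the order of merges, and it refines every partition in which no merge is allowed.

For $A\subset W$, let $A\to W$ be the event that local growth from $A$, confined to $W$, covers $W$. It is increasing and depends only on pairs inside $W$. The event $\{v\}\to V$ implies $\mathtt{Solve}$ for the AE rule, which implies it for the basic rule. We therefore prove lower bounds on $p_c$ for the basic rule, and upper bounds by local growth.

We use Harris's inequality and **sprinkling**: the union of independent people graphs of densities $p$ and $p'$ is dominated by one of density $p+p'$. We also use Reimer's inequality [Rei]. On a finite product of finite probability spaces, the probability that given events are witnessed by pairwise disjoint sets of coordinates is at most the product of their probabilities.

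Put $h=-\log(1-p)\sim p$. Give each vertex $v$ an independent Poisson process of rate $1$, whose first point is the **weight** $T_v$. The $j$th **coin** of $v$ shows heads if the process has a point in $((j-1)h,jh]$. The coins are independent and show heads with probability $p$. There is a head among the first $k$ coins exactly when $T_v\le kh$.

**Lemma 2.1.** *The final set of local growth from $A$ has the same law as that of the process that adds a neighbor $v$ of the current set $A'$ whenever $T_v\le|A'|h$.*

*Proof.* List the vertices in order of arrival, beginning with $A$, and always add the first eligible vertex in a fixed enumeration. When the $j$th vertex $z$ is listed, decide each pair $\{v,z\}$ with $v$ unlisted by the $j$th coin of $v$. No pair is decided twice, and the two processes coincide. ∎

Let $g(x)=-\log(1-e^{-x})$. This function decreases, has integral $\pi^2/6$, and is at most $2e^{-x}$ for $x\ge1$.

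**Lemma 2.2.** *Let $W$ be connected, $v\in W$ and $\emptyset\ne A\subset W$. All growth is confined to $W$.*

(a) *$\mathbb P_p(\{v\}\to W)\ge\exp\big(-h^{-1}\int_0^{|W|h}g\big)$.*

(b) *For $x\ge1$,*
$$\mathbb P_p(A\to W)\ge\mathbb P_p(\text{growth from $A$ reaches size }x/h)\,\exp\big(-2(x+1)e^{-x}/h\big).$$

(c) *If $A$ has at least $k\ge4/h$ neighbors in $W\setminus A$, then growth from $A$ reaches size $k/4$ with probability at least $1-5e^{-|A|/4}$.*

(d) *If $|W|\ge(\log N)^2/p$, then $\mathbb P_{\epsilon p}(W\to V)\to1$ for each fixed $\epsilon>0$.*

*Proof.* (a) List $W$ as a connected sequence $v=v_0,v_1,\dots$ and require $T_{v_i}\le ih$ for $i\ge1$.

(b) List $W\setminus A$ as $u_1,u_2,\dots$, each adjacent to $A$ or to an earlier term. If growth reaches size $x/h$ and $T_{u_i}\le\max(ih,x)$ for all $i$, then it covers $W$. The second event has probability at least $\exp(-h^{-1}\int_0^\infty g(\max(y,x))\,dy)$. Apply Harris's inequality.

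(c) If growth stops at size $i<k/4$, then fewer than $i$ of the neighbors have weight at most $ih$. Their number is binomial with mean at least $k\min(ih,1)/2\ge2i$. By Chernoff's bound this has probability at most $e^{-i/4}$. Sum over $i\ge|A|$.

(d) Some vertex outside $W$ has no people neighbor in $W$ with probability at most $Ne^{-\epsilon(\log N)^2}$. ∎

**Lemma 2.3.** *Suppose that $\ell$, $m$ and the largest size of a ball of radius $2\rho\ge2$ are all $N^{o(1)}$. Then there are $N^{1-o(1)}$ disjoint connected sets $W$, called regions, each with at least $\ell$ vertices. Each region contains $m$ disjoint balls of radius $\rho$ whose centers lie in a connected subset of $W$ of size at most $3\rho m$.*

*If $\ell\ge(\log N)^2/p$ and each region has a vertex $v$ with $\mathbb P_p(\{v\}\to W)\ge N^{-1+c}$, for a constant $c>0$, then $\mathbb P_{(1+\epsilon)p}(\mathtt{Solve})\to1$ for every $\epsilon>0$.*

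*Proof.* Increase $\ell$ so that it exceeds $m$ times the size of any ball of radius $2\rho$. From a rooted spanning tree, repeatedly remove a minimal descendant subtree with at least $\ell$ vertices. This gives $N^{1-o(1)}$ disjoint connected sets $P$, with sizes between $\ell$ and $D\ell$. The $\rho$-neighborhood of each meets only $N^{o(1)}$ of the other such neighborhoods. A greedy selection gives $N^{1-o(1)}$ disjoint neighborhoods $W$.

Choose the centers in $P$ one at a time, each at distance exactly $2\rho+1$ from the set of earlier ones. This is possible because $P$ is connected and large. Join each new center to that set by a geodesic, which lies in $W$.

The events $\{v\}\to W$ are independent, so one of them occurs with probability tending to $1$. Sprinkle and apply Lemma 2.2(d). ∎

For a vertex $s$, let $C_s^R(x)$ be the set of $v\ne s$ reachable from $s$ by a path in $B(s,R)$ whose vertices after $s$ have weights at most $x$. Put $Y_s^R(x)=|C_s^R(x)|$. We drop $R$ when it is infinite. For a measure $\mu$ as in Section 1.2, let $\|\mu\|$ be its mass, and write
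$$
\theta(x)=\mu([x,\infty)),\qquad \bar\mu=\int x\,\mu(dx)=\int_0^\infty\theta,\qquad\Theta_s^R=\int Y_s^R(x)\,\mu(dx).
$$

**Invasion** from $s$ starts with $\{s\}$ and repeatedly adds the outside neighbor of least weight. The number of steps it makes before taking a weight above $x$ is $Y_s(x)$.

## 3. Regular tree: the constant $\lambda_D$

Let $\mathbb T_{D,b}$ be the tree in which the root $o$ has $D$ children and every other vertex has $b$ children. Call a graph a **$(D,b)$-graph** if its degrees are at most $D$ and $|\Gamma(v)\setminus\Gamma(u)|\le b$ for all adjacent $u,v$. One may always take $b=D-1$.

**Lemma 3.1.** *In a $(D,b)$-graph, the function $Y_s(\cdot)$ is stochastically dominated by $Y_o(\cdot)$ on $\mathbb T_{D,b}$.*

*Proof.* Run invasion from $s$, and match $s$ with $o$. Each later invaded vertex has at most $b$ neighbors that have not been seen. Whenever a vertex is invaded, match its unseen neighbors with distinct children of its match, and copy their weights from the tree. The vertices invaded before the first weight above $x$ are then matched injectively into $C_o(x)$. ∎

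On $\mathbb T_{D,b}$ we have $\Theta_o=\sum_{v\ne o}\theta(\tau_v)$, where $\tau_v$ is the largest weight after $o$ on the path to $v$. Induction on the depth gives $\mathbb Ee^{\Theta_o}=\psi_*(0)^D$, where $\psi_*$ is the least solution, with values in $[1,\infty]$, of
$$
\psi(x)=\mathbb E\big[(e^{\theta}\psi^b)(x\vee T)\big].\tag{3.1}
$$
Here $T$ is exponential with mean $1$, and $\psi_*$ is the limit of the iteration started from $1$.

This equation can be parametrized. Let $r\ge1$ be a bounded function that equals $1$ for large $x$. With $q=1-e^{-x}$, set
$$
u(x)=\exp\int_x^\infty(r-1),\qquad\psi=u\,(1+q(r-1)),\qquad\theta=\log(ru)-b\log\psi.\tag{3.2}
$$
Since $(e^{-x}u)'=-e^{-x}ru$ almost everywhere, (3.1) holds. Since $\int_0^\infty\log u=\int_0^\infty x(r-1)\,dx$, we also have
$$
\int_0^\infty\theta=\int_0^\infty\Phi(x,r(x))\,dx.\tag{3.3}
$$

**Lemma 3.2.** *For the $D$-regular tree, $\lambda(G)=\lambda_D$. Also $\lambda_D\ge1/(4D-6)$ and $4D\lambda_D\to1$.*

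*Proof.* Let $b=D-1$, and suppose that $\mathbb Ee^{\Theta_o}<\infty$. Then $\sigma=e^\theta\psi_*^b$ is bounded, nonincreasing, and equal to $1$ for large $x$. Put $u(x)=e^x\int_x^\infty e^{-y}\sigma(y)\,dy$ and $r=\sigma/u\ge1$. Then (3.2) holds with $\psi=\psi_*$, so $\bar\mu\le\lambda_D$ by (3.3).

For the converse, let $\chi=qr/(1+q(r-1))$. The quantity
$$r\,\partial_r\Phi=1-b\chi-(b-1)xr$$
decreases in both $x$ and $r$. So $\Phi(x,\cdot)$ increases up to a point $r_*(x)\in[1,\infty]$ and decreases afterwards, and $r_*$ is nonincreasing.

Take a nonincreasing left-continuous step function $r$, with $1\le r\le r_*$ and $r=1$ for large $x$. Define $\theta$ by (3.2). Wherever $r>1$ we have $b\chi\le1$. Between jumps, therefore, $\theta'=(r-1)(b\chi-1)\le0$. The jumps of $\theta$ are downward, because $\log r-b\log(1+q(r-1))$ has $r$-derivative $(1-b\chi)/r$. Hence $\theta$ comes from a measure $\mu$, and
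$$\mathbb Ee^{\Theta_o}\le\psi(0)^D=u(0)^D<\infty.\tag{3.4}$$
Letting $r$ increase to $r_*$ in (3.3) gives $\lambda(G)\ge\lambda_D$.

For the estimates, note that
$$
\int_0^\infty\sup_{r\ge1}\big(\log r-ax(r-1)\big)\,dx=\frac1{2a},\qquad a>0.\tag{3.5}
$$
We always have $\Phi\ge\log r-(2b-1)x(r-1)$, which gives the lower bound. If $r_*>1$, then $xr_*\le1/(b-1)$. Hence $\Phi(x,r_*)\le\log r_*-(2-o(1))bx(r_*-1)$, uniformly in $x$ as $b\to\infty$. This gives the asymptotics. ∎

**Lemma 3.3.** *Fix $\lambda<1/4$ and $c>0$. There are constants $\xi<1/2$, $\eta\in(0,1]$ and $Z$ with the following property. For every $b$ there is a measure $\mu$ on $(0,\xi/b]$ with $\|\mu\|\le Z$ and $\bar\mu\ge\lambda/b$, such that in every $(D,b)$-graph with $b\ge cD$,*
$$\mathbb E\exp\big(\Theta_s+\eta Y_s(2\xi/b)\big)\le Z\quad\text{for all }s.$$

*Proof.* By Lemma 3.1 we may work on $\mathbb T_{D,b}$. Using (3.5), choose $\xi<1/2$ and a nonincreasing left-continuous step function $\tilde r\ge1$ such that

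- $\tilde r=1$ beyond $\xi$, and $\tilde r(y)\le1/(2y)$ on $(0,\xi]$;
- $\lambda_0:=\int_0^\infty(\log\tilde r-2y(\tilde r-1))\,dy>\lambda$.

The function $r(x)=\tilde r(bx)$ is at most $r_*$, since $b\chi+(b-1)xr\le2bxr\le1$ on $(0,\xi/b]$. The resulting measure $\mu_0$ has mass at most $\log\tilde r(0+)$, and $\bar\mu_0\ge\lambda_0/b$. By (3.4), its exponential moment is at most $\exp(c^{-1}\int(\tilde r-1))$.

Next put $\sigma=1/(2\xi)$, $\eta_0=\log\sigma-1+2\xi>0$ and $q_0=1-e^{-2\xi/b}$. Then $e^{\eta_0}(1+q_0(\sigma-1))^b\le\sigma$. Induction on the depth gives
$$\mathbb Ee^{\eta_0Y_o(2\xi/b)}\le(1+q_0(\sigma-1))^D\le e^{1/c}.$$
Take $\mu=(1-\epsilon)\mu_0$ and $\eta=\epsilon\eta_0$ with $\epsilon$ small, and apply Hölder's inequality. ∎

## 4. General graphs: lower bound

The first lemma says that, apart from a few exceptional vertices, several growing clusters do no better than one.

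Let $A$ be connected and $\emptyset\ne S\subset A$. We say that $A$ is **assembled from** $S$ if $A\setminus S$ can be listed as $u_1,u_2,\dots$ so that $T_{u_t}\le(k_t-1)h$ for each $t$. Here $k_t$ is the size of the component of $u_t$ in $S\cup\{u_1,\dots,u_t\}$.

**Lemma 4.1.** *If $A$ is assembled from $S$, then there is a set $F$ with $S\subset F\subset A$ and $|F|<2|S|$, and a listing of $A$ as a connected sequence $v_0,v_1,\dots$, such that $v_0\in S$ and $T_{v_i}\le ih$ for all $v_i\notin F$.*

*Proof.* Let $F$ consist of $S$ and those $u_t$ that join two or more components. Weights are positive, so no $u_t$ starts a new component. Hence $|F\setminus S|<|S|$.

We show by induction on $t$ that every component has a listing of the required kind. This is trivial for components of $S$. If $u_t$ is adjacent to only one component, append it to that listing, where it gets index $k_t-1$.

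Otherwise, list first the largest adjacent component $W$, then $u_t$, and then the other adjacent components in any connected order. Their vertices get indices above $|W|$, and those outside $F$ have weights at most $|W|h$. ∎

Fix integers $K\le K'$. For $F\subset V$, let $\mathcal E_F$ be the event that there is a connected sequence $v_0,\dots,v_k$ containing $F$, with $K\le k\le K'$, $v_0\in F$, and $T_{v_i}\le ih$ for all $v_i\notin F$. This event does not depend on the weights in $F$.

**Lemma 4.2.** *Let the degrees be at most $D$, and let $R\le\infty$ and $\eta\in(0,1]$. Suppose that $\mu$ is supported in $(0,(K+1)h)$, that $\|\mu\|\le Z$, and that*
$$\mathbb E\exp\big(\Theta_s^R+\eta Y_s^R(K'h)\big)\le Z\quad\text{for all }s.$$
*Then, with $a=f+\lfloor K'/R\rfloor$ and a constant $C=C(\eta,Z)$,*
$$
\sum_{|F|=f}\mathbb P(\mathcal E_F)\le ND^{a-1}\big(C(1+K'/a)\big)^a\,e^{-\bar\mu/h}.
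$$

*Proof.* Take a sequence witnessing $\mathcal E_F$. Attach each $v_i$, $i\ge1$, to an earlier neighbor, to get a tree rooted at $v_0$. Mark the vertices of $F$. If $R<\infty$, also mark the nonroot vertices whose depths lie in the least populated residue class modulo $R$. There are $t\le a$ marked vertices.

The **piece** of a marked vertex $s$ is the set of unmarked vertices whose nearest marked ancestor is $s$. The pieces are disjoint. The marked vertices inherit the structure of a rooted tree, which we call the **skeleton**.

Let $y_s$ be the integer part of $\sum\theta(ih)$, summed over the $v_i$ in the piece of $s$. Since $\sum_{i=1}^K\theta(ih)\ge\bar\mu/h-\|\mu\|$, we have
$$
\bar\mu/h-a(Z+1)\le\sum_sy_s\le ZK'.\tag{4.1}
$$

Indices increase along tree paths, so each $v_i$ in the piece of $s$ lies in $C_s^R(ih)$. The weights in this piece therefore witness the event $\mathcal A_s$ that

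- $\int Y_s^R(h\lfloor x/h\rfloor)\,\mu(dx)\ge y_s$; and
- every skeleton child of $s$ has a neighbor in $\{s\}\cup C_s^R(K'h)$.

These events depend only on the finitely valued variables $\min(\lceil T_v/h\rceil,K'+1)$. By Reimer's inequality, a given skeleton with given $(y_s)$ arises with probability at most $\prod_s\mathbb P(\mathcal A_s)$.

Fix $s$ and its number $j$ of skeleton children, and write $Y=Y_s^R(K'h)$. Summing over the possible sets of children,
$$
\sum\mathbb P(\mathcal A_s)\le\mathbb E\Big[\binom{D(Y+1)}j;\ \Theta_s^R\ge y_s\Big]\le(D/\eta)^j\,e^\eta Z\,e^{-y_s}.
$$

Now fix the shape of the skeleton as a plane tree, with siblings ordered by a fixed order on $V$, and fix $(y_s)$. Sum over the positions of the marked vertices, from the leaves to the root. The result is at most
$$N(D/\eta)^{t-1}(eZ)^t\exp\Big(-\sum_sy_s\Big).$$
For each $t\le a$ there are at most $4^t$ shapes, $2^t$ choices of $F$ among the marked vertices, and $(e(1+ZK'/a))^a$ vectors $(y_s)$. The lemma follows from (4.1). ∎

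**Proposition 4.3.** *Let the degrees be bounded by a constant $D$. Suppose that $\mu$ and $Z$ are such that, for each finite $R$ and all large $N$, $\mathbb Ee^{\Theta_s^R}\le Z$ for all $s$. If $p=\lambda/\log N$ with $\lambda<\bar\mu$, then $\mathbb P_p(\mathtt{Solve})\to0$.*

*Proof.* Choose $x_0$ just below the top of the support of $\mu$. Move the mass of $[x_0,\infty)$ to $x_0$, and remove a small mass $\eta$ from this atom. The new measure, still called $\mu$, has $\bar\mu>\lambda$. It satisfies the hypotheses of Lemma 4.2 with $K=K'=\lfloor x_0/h\rfloor\asymp\log N$, after enlarging $Z$ if needed. Fix a small $\delta>0$.

Reveal which puzzle edges are open, and let $S_0$ be the set of their endpoints. Suppose a connected set of size at most $DK+1$ contains more than $\delta K$ points of $S_0$. Extend it to size $k=DK+1$. At least $\delta K/2$ of its at most $Dk$ incident puzzle edges are open. This has probability at most
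$$N(2eD)^k\,2^{Dk}\,p^{\delta K/2}\to0.$$
We assume from now on that it does not happen.

Grow a set $U$ from $S_0$ as follows. Look for an unrevealed pair $\{v,z\}$ with $v\notin U$ and with $z$ in a component of $U$ adjacent to $v$. Decide the pair by the next unused coin of $v$, and add $v$ to $U$ if it is open. Repeat until there is no such pair.

At the end, the components of $U$ and the remaining singletons form a partition in which no basic merge is allowed. So $\mathtt{Solve}$ forces $U=V$.

When $v$ is added, it has used at most one coin for each other vertex of its new component. Thus every component $A$ is assembled from $A\cap S_0$. The components of $S_0$ have at most $K$ vertices. So the first component with more than $K$ vertices has at most $DK+1$, of which at most $\delta K$ lie in $S_0$.

Apply Lemma 4.1 to this component and keep the first $K+1$ terms. Then $\mathcal E_F$ occurs for some $F$ with $|F|\le2\delta K$. Lemma 4.2, with $R=\lceil1/\delta\rceil$, gives
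$$
\mathbb P_p(\mathtt{Solve})\le o(1)+N\exp\big(-\bar\mu/h+O(\delta\log(1/\delta))K\big).
$$
This tends to $0$ if $\delta$ is small. ∎

When $D$ is unbounded, the factor $D^{a-1}$ in Lemma 4.2 is too large to ignore. We offset it with the people edges needed to merge the growing clusters.

**Proposition 4.4.** *Let the puzzle be a $(D,b)$-graph with $b\ge cD$. If $p=\lambda/(b\log N)$ with $\lambda<1/4$, then $\mathbb P_p(\mathtt{Solve})\to0$.*

*Proof.* Apply Lemma 3.3 with some $\lambda'\in(\lambda,1/4)$. The hypotheses of Lemma 4.2 then hold with $K=\lfloor\xi/(bh)\rfloor$, $K'=2K$ and $R=\infty$. Note that $K\asymp\log N$ and $DKh=O(1)$.

For $S\subset V$, the **$S$-dynamics** performs only those basic merges in which at least one of the two clusters meets $S$. Its outcome is again independent of the order of merges. Call $S$ **effective** if it produces a cluster with more than $K$ vertices. On $\mathtt{Solve}$, the set $V$ is effective, so a minimal effective set exists.

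For fixed $S$, run the $S$-dynamics one pair at a time. By a fixed rule, choose two adjacent clusters, at least one meeting $S$, and an unrevealed pair between them. If one of the clusters is a singleton $\{v\}$ with $v\notin S$, decide the pair by the next coin of $v$. Otherwise use the next coin of a separate, independent sequence. Merge the clusters if the pair is open. Stop when a cluster $A$ has more than $K$ vertices, in which case $|A|\le2K$.

Suppose that $S$ is minimal effective, and let $m=|S|$. The set $S\cap A$ is effective, so $S\subset A$. Therefore every cluster that meets $S$ during the run is contained in $A$. This has two consequences:

1. The separate sequence has at least $m-1$ heads among its first $2K^2$ coins.
2. The set $A$ is assembled from $S$. Indeed, when $v$ is absorbed, each coin it has used corresponds to a different vertex of its component among $S$ and the absorbed vertices.

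Next, from each merge of two singletons select one that lies in $S$. Every nonsingleton cluster contains a selected vertex, so the selected set is effective. By minimality it equals $S$. Each merge supplies one puzzle edge and one people edge, so we also have:

3. The set $A$ has a puzzle spanning tree and a people spanning tree with at least $m$ common edges.

Fix a small $\delta>0$ and let $m_0=\lceil\delta K\rceil$. By (3), the probability that some minimal effective set has size above $\delta K$ is at most
$$
\sum_{K<k\le2K}N(2eD)^{k-1}2^k\binom{\binom k2}{k-1-m_0}p^{k-1}
\le\sum_{K<k\le 2K}N2^k(10eDkp)^{k-1}(5k)^{-m_0}.
$$
The right side is at most $e^{O(K)}K^{-\delta K}$, which tends to $0$.

Now let $m\le\delta K$. The event in (1) is independent of the weights, and its probability is at most
$$\binom{2K^2}{m-1}p^{m-1}\le\frac{K^{m-1}}{(m-1)!}(2Kh)^{m-1}.$$
By (2) and Lemma 4.1, there is $F\supset S$ with $|F|<2m$ such that $\mathcal E_F$ occurs and all weights in $F\setminus S$ are at most $2Kh$. These last two events are independent. So the probability that some minimal effective set has size at most $\delta K$ is bounded by
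$$
\sum_{1\le m\le\delta K}\ \sum_{m\le f<2m}2^f\frac{K^{m-1}}{(m-1)!}(2Kh)^{f-1}\sum_{|F|=f}\mathbb P(\mathcal E_F).
$$
By Lemma 4.2 and $DKh=O(1)$, this is at most
$$N\exp\big(-\lambda'/(bh)+O(\delta\log(1/\delta))K\big),$$
which tends to $0$ if $\delta$ is small. ∎

*Proof of Theorem 1.* By passing to subsequences, we may assume that $D$ is constant or that $D\to\infty$. In the first case, use Lemmas 3.1 and 3.2 and Proposition 4.3. In the second, use Proposition 4.4 with $b=D-1$, together with $4D\lambda_D\to1$. ∎

## 5. Bounded degree graphs: sharp transition

Throughout this section the puzzles converge to $G$, which has degree $D$. We begin with the easy half of the local statement in Theorem 2.

If local growth from $o$ reaches $p^{-2}$ vertices, then $Y_o(x)\ge\lfloor x/h\rfloor$ for all $x$ in any given bounded interval, once $p$ is small. By Markov's inequality, for each $\mu$ and all small $p$,
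$$
\mathbb P_p(\text{growth from $o$ reaches $p^{-2}$ vertices})\le e^{\|\mu\|-\bar\mu/h}\,\mathbb Ee^{\Theta_o}.\tag{5.1}
$$
Comparing this with Lemma 2.2(a) gives $\lambda(G)\le\pi^2/6$.

For the other half we build a nucleus out of many balls of a fixed radius. Fix $\lambda'>\lambda(G)$ and $\delta\in(0,1)$. Put $x_j=\delta(1+\delta)^j$, and choose $J$ with $x_J\ge1/\delta$. Measures in this section are supported on $\{x_0,\dots,x_{J-1}\}$, and we identify them with vectors $\mu\in[0,\infty)^J$.

If $|B(o,R)|=O(R)$ along a subsequence, then $G$ is quasi-isometric to $\mathbb Z$, by the Gromov–Trofimov theorem (see [Woe, Section 5]). So one of the following cases holds. In each, we attach a random vector $\mathbf Y_s\in[0,\infty)^J$ to the ball $B(s,R)$.

**Case (S): $|B(o,R)|/R\to\infty$.** Let $\mathbf Y_s=(Y_s^R(x_j))_{j<J}$.

**Case (L): $|B(o,R)|=O(R)$, and $G$ lies within a distance $\kappa$ of a bi-infinite geodesic $(\gamma_t)$.** Label each vertex with the index of a nearest $\gamma_t$. Differences of labels agree with distances up to $2\kappa$. So for large $R$, each sphere of radius $R$ splits into two **sides**, of diameter at most $4\kappa$ and at distance at least $2R-4\kappa$ from each other. The same is true in the puzzle when $N$ is large.

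Call a ball **$x$-crossed** if it contains a path between its two sides with all weights at most $x$. If $B(s,R)$ is $x_j$-crossed, let the $j$th coordinate of $\mathbf Y_s$ count the vertices joined to the sphere by a path in the ball with all weights at most $x_j$. Otherwise let this coordinate be $0$.

In both cases put $\Lambda_R(\mu)=\log\mathbb Ee^{\mu\cdot\mathbf Y_o}\ge0$.

**Lemma 5.1.** *Let $\bar\mu>\lambda(G)$. As $R\to\infty$, we have $\Lambda_R(\mu)/R\to\infty$ in case (S), and $\Lambda_R(\mu)\to\infty$ in case (L).*

*Proof.* Choose $\eta\in(0,1)$ with $(1-\eta)^2\bar\mu>\lambda(G)$. Let $x_*$ be the largest point of the support of $\mu$, and let $\mu_*$ be its mass.

*Case (S).* Write $x'=(1-\eta)x$. For an integer $M$, put
$$\Xi_s=\sum_j\mu_j\min\{Y_s(x_j'),M\}.$$
We claim that $\mathbb Ee^{\Xi_o}\ge M^{-2}e^{\eta\mu_*M}$ for infinitely many $M$. This is clear if $Y_o(x_*')=\infty$ with positive probability. Otherwise, the definition of $\lambda(G)$ gives
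$$\sum_M\mathbb E\big[e^{(1-\eta)\Xi_o};\ Y_o(x_*')=M\big]=\infty.$$
Infinitely many terms are then at least $M^{-2}$, and $\Xi_o\ge\mu_*M$ on the $M$th event. This proves the claim.

The variable $\Xi_o$ takes at most $(M+1)^J$ values. So there is $c>0$ such that, for infinitely many $M$, some $y$ satisfies
$$\mathbb P(\Xi_o\ge y)\ge e^{cM-y}.\tag{5.2}$$

The first $M$ steps of invasion from $s$ determine $\Xi_s$. They read the weights on a set $Q_s\subset B(s,M)$ of size at most $DM$. For every $v$,
$$\sum_s\mathbb P(v\in Q_s\mid\Xi_s\ge y)\le DM.\tag{5.3}$$
Indeed, the left side depends only on the isomorphism type of $B(v,2M)$. It therefore has the same value at every vertex of a large puzzle, where its average over $v$ is at most $DM$.

Fix an integer $k$ and $\zeta\in(0,1)$. Choose $s_1,\dots,s_k$ independently and uniformly from $B(o,\zeta M)$. Run $M$ invasion steps from each, using $k$ independent families of weights. Let $O$ be the set of vertices read in more than one run. Condition on the event that $\Xi\ge y$ in every run. By (5.3), the conditional expectation of $|O|$ is at most
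$$k^2(DM)^2/|B(o,\zeta M)|=o(M).$$
So for large $M$, we have $|O|\le\zeta M$ with conditional probability at least $1/2$.

Let $T'_v$ be the weight of $v$ in the first run that reads it, or a fresh weight if none does. Before conditioning, the $T'_v$ are independent standard exponentials, since a run decides to read a weight before seeing it. If $T''$ is another independent family, the same holds for
$$T_v=\min\{T'_v/(1-\eta),\ T''_v/\eta\}.$$

Require that $T''_v\le\eta x_0$ on $O$ and on a geodesic from $o$ to each $s_i$. This concerns at most $2k\zeta M$ vertices. Then every vertex counted at level $x_j'$ in any run belongs to $\{o\}\cup C_o^{2M}(x_j)$, for the weights $T$. Outside $O$, different runs count different vertices. So for $R=2M$,
$$\mu\cdot\mathbf Y_o\ge k\big(y-\|\mu\|(\zeta M+1)\big).$$
With (5.2), this gives $\Lambda_{2M}(\mu)\ge kM(c-C\zeta)$ for infinitely many $M$, where $C$ does not depend on $k$ or $\zeta$. Taking $\zeta$ small and $k$ large shows that $\limsup\Lambda_R(\mu)/R=\infty$.

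Finally, a geodesic of length $R'$ from $o$ passes through the centers of $\lfloor R'/(3R)\rfloor$ disjoint balls of radius $R$ in $B(o,R')\setminus\{o\}$. Require its weights to be at most $x_0$. Harris's inequality gives
$$\Lambda_{R'}(\mu)\ge\lfloor R'/(3R)\rfloor\Lambda_R(\mu)-R'g(x_0).$$
Hence the lower limit is infinite too.

*Case (L).* Take $o=\gamma_0$ and $B_t=B(\gamma_{(2R+1)t},R)$, with vectors $\mathbf Y_t$. These balls are disjoint. They miss at most $C$ vertices between consecutive balls, where $C$ does not depend on $R$. For $t\ne0$, the set $C_o(x)$ can extend beyond $B_t$ only if $B_t$ is $x$-crossed.

Let $k_+$ and $k_-$ be the lengths of the runs of $x_*$-crossed balls on the two sides of $B_0$. Both are almost surely finite. At each level $x_j\le x_*$, the cluster meets at most three balls other than nonzero-indexed $x_j$-crossed balls in these runs. Enlarging $C$, we get
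$$
\Theta_o\le CR+\sum_{-k_-\le t\le k_+,\ t\ne0}(\mu\cdot\mathbf Y_t+C).
$$
Therefore $\mathbb Ee^{(1-\eta)\Theta_o}\le e^{CR}\big(\sum_{k\ge0}\beta^k\big)^2$, where
$$
\beta=e^C\,\mathbb E\big[e^{(1-\eta)\mu\cdot\mathbf Y_1};\ B_1\text{ is $x_*$-crossed}\big]\le e^{C-\eta\mu_*R+\Lambda_R(\mu)}.
$$
The last step uses that a crossing has at least $R$ vertices. Since $\mathbb Ee^{(1-\eta)\Theta_o}=\infty$, we must have $\beta\ge1$. Thus $\Lambda_R(\mu)\ge\eta\mu_*R-C$. ∎

**Lemma 5.2.** *In case (S) let $\nu=\delta/R$, and in case (L) fix any $\nu>0$. Let $R$ be large and fixed, and put $m=\lceil(1+\delta)^2\nu/h\rceil$. For small $h$, the sum of $m$ independent copies of $\mathbf Y_o$ is at least $(x_{j+1}/h)_{j<J}$ in every coordinate, with probability at least $\exp(-(1+\delta)^2\lambda'/h)$.*

*Proof.* The simplex $\Sigma=\{\mu:\bar\mu=\lambda'\}$ is compact. Each $\mu\in\Sigma$ has a neighborhood whose elements dominate some $(1-\eta)\mu$ with $(1-\eta)\lambda'>\lambda(G)$. As $\Lambda_R$ is monotone, the divergence in Lemma 5.1 is uniform on $\Sigma$.

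For large $R$, the concave function $\bar\mu-\nu\Lambda_R(\mu)$ is therefore negative on $\Sigma$, and it vanishes at $0$. So it attains its maximum over $[0,\infty)^J$ at some $\mu$ with $\bar\mu<\lambda'$. At this point the gradient $\mathbf z=\nabla\Lambda_R(\mu)$ satisfies $z_j\ge x_j/\nu$ for all $j$, and $\mu\cdot\mathbf z=\bar\mu/\nu$.

Tilt the law of $\mathbf Y_o$ by $e^{\mu\cdot\mathbf Y_o-\Lambda_R(\mu)}$. The tilted mean is $\mathbf z$. By the law of large numbers, the sum is $m(\mathbf z+o(1))$ with tilted probability tending to $1$. On this event the required inequalities hold. Also, the density of the original law with respect to the tilted one is at least $\exp(-m(\bar\mu/\nu+o(1)))$ there. ∎

*Proof of Theorem 2.* Lemmas 3.1 and 3.2 give $\lambda(G)\ge\lambda_D$ and the value for the tree. Proposition 4.3 gives $\mathbb P_{\lambda/\log N}(\mathtt{Solve})\to0$ for $\lambda<\lambda(G)$.

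Now let $p=\lambda/\log N$ with $\lambda>\lambda'$. We apply Lemma 2.3 with $\ell=(\log N)^2/p$. We show that each region $W$ has a vertex $v$ with
$$
\mathbb P_p(\{v\}\to W)\ge\exp\big(-(\lambda'+\epsilon_\delta)/h\big),\tag{5.4}
$$
where $\epsilon_\delta\to0$ as $\delta\to0$.

In case (S), take $\rho=R$ and $m$ as in Lemma 5.2. The centers $s_1,\dots,s_m$ lie in a connected set $P\subset W$, which we may take to have between $\delta/h$ and $13\delta/h$ vertices. Consider the process of Lemma 2.1 started from $P$, on the event of Lemma 5.2 for these balls. If its final set has at least $x_j/h$ vertices, then it contains every $C_{s_i}^R(x_j)$, and so it has at least $x_{j+1}/h$ vertices. By induction, it reaches size $x_J/h\ge1/(\delta h)$.

In case (L), apply Lemma 2.3 with a single ball of radius $\rho=(2R+1)(m+1)=O(\log N)$. This is allowed because $|B(s,kR_0)|\le|B_G(o,R_0)|^k$ for each fixed $R_0$ and large $N$, so balls of radius $O(\log N)$ have $N^{o(1)}$ vertices. The region contains a ball $B(v,\rho)$, and hence a geodesic $v=w_0,w_1,\dots,w_\rho$. Let $P\subset W$ be a connected set of $\lceil\delta/h\rceil$ vertices containing $v$.

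Put $B_i=B(w_{(2R+1)(i-1)+R},R)$ for $1\le i\le m$. Require all weights in the connectors $B(w_{(2R+1)i},4\kappa+1)$, $0\le i\le m$, to be at most $x_0$. Connector $i$ contains the facing sides of $B_i$ and $B_{i+1}$, whenever these balls are defined. The connectors have at most $Cm$ vertices in total, with $C=C(G)$.

Require also that, for every $j<J$, the $j$th coordinates sum to at least $x_{j+1}/h$ over the initial run of $x_j$-crossed balls. This holds on the event of Lemma 5.2 if the balls are sorted by the least level $x_j$ at which they are crossed, with uncrossed balls last. There are at most $(J+1)^m$ sequences of such levels. By exchangeability, sorting costs a factor of at most $(J+1)^m$.

Both requirements are decreasing in the weights. If $\nu$ is small enough, Harris's inequality shows that they hold together with probability at least $\exp(-((1+\delta)^2\lambda'+\delta)/h)$. The same induction as before shows that growth from $P$ then reaches size $1/(\delta h)$.

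In either case, bound the probability of $P\to W$ by Lemma 2.2(b) with $x=1/\delta$. Bound that of $\{v\}\to P$, for $v\in P$, by Lemma 2.2(a). Harris's inequality gives (5.4).

For small $\delta$, the right side of (5.4) is at least $N^{-1+c}$ with $c>0$. Lemma 2.3 then gives the upper bound on $p_c$, with sharp transition. The same construction with $W$ equal to all of $G$ gives (5.4) for $\mathbb P_p(\mathtt{Grow})$. Together with (5.1), this proves the two local statements. ∎

## 6. Large degree graphs: sharp transition

We assume the hypotheses of Theorem 3. The lower bound on $p_c$ is Proposition 4.4. For the upper bound, let $p=\lambda/(b\log N)$ with $\lambda>1/4$, and put $L=1/(bp)=(\log N)/\lambda$.

We may assume that $\alpha=2+4\beta$ with $0<\beta\le1/4$. Fix small $\epsilon,\delta\in(0,1/20)$, and set
$$
M=(\log D)^{2+3\beta},\qquad R=\lceil5\log\log D\rceil,\qquad J=\lceil16/\delta\rceil.
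$$
Let $w$ be the largest power of $2$ not exceeding $\min\{(\log D)^{1+\beta},\delta L\}$, and let $m=\lfloor\delta L/w\rfloor$. Then $w\to\infty$ and $\delta L/2\le mw\le\delta L$.

Call a vertex $v$ **good for** $A$ if $|\Gamma(v)\setminus\Gamma(A)|\ge(1-\epsilon)b$. Vertices of $A$ are not good for $A$, and a vertex that is not good stays so when $A$ grows.

**Lemma 6.1.** *For large $N$, if $u\in A$ and $|A|\le M$, then all but at most $\epsilon b$ neighbors of $u$ are good for $A$.*

*Proof.* The number of edges between the neighbors of $u$ and $\Gamma(A)\setminus\Gamma(u)$ is at most $M(D+1)D/(\log D)^\alpha=o(b^2)$. A neighbor of $u$ that is not good is incident to at least $\epsilon b/2$ of them. ∎

An **attempt** starts from centers $s_1,\dots,s_m$ whose balls of radius $R$ are disjoint. It grows a rooted tree $A_i$ from each $s_i$. Write $A=\bigcup_iA_i$.

On entering $A_i$, a vertex receives a **pool** of $\lceil(1-\epsilon)b\rceil$ of its neighbors. Except at the root, the pool is chosen outside $\Gamma(A_i)$, where $A_i$ is the tree just before the addition. The trees will have size at most $M$ and depth less than $R$, so all pools are disjoint. When a pool is created, up to $\epsilon b$ of its vertices may be declared **forbidden**.

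Let $v$ be in the pool of $u\in A_i$, and let $z\in A$. To **test** $(v,z)$ means the following. If $v$ is forbidden or not good for $A_i$, skip it. Otherwise reveal $\{v,z\}$, and if it is open, add $v$ to $A_i$ as a child of $u$.

We never test the same $(v,z)$ twice, and so no pair is revealed twice. By Lemma 6.1, at most $2\epsilon b$ vertices of any pool are ever skipped. Every addition is a step of local growth from $\{s_1,\dots,s_m\}$.

**Lemma 6.2.** *Let $\epsilon$ and $\delta$ be small enough. There is $c_1>0$ such that, for large $N$, an attempt can make every tree reach size $M/4$ with probability at least $N^{-1+c_1}$.*

*Proof.* The attempt has three stages, and it stops as soon as a step fails.

*Stage 1.* Build a complete binary tree with $w$ leaves at each center. To find a child of $u$, test one half of its pool against all $i$ current vertices of $A$, until the first success. At least $b/3$ vertices of that half are not skipped. So the step succeeds with probability at least $1-e^{-ibp/3}$. The values of $i$ are distinct and at most $2mw$, so the stage succeeds with probability at least
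$$\exp\Big(-3L\int_0^\delta g\Big).$$

*Stage 2.* Let $U_1$ be the set of all $mw$ leaves. Their pools have not been tested. In round $j=1,\dots,J$, treat each tree in turn. Test the pairs $(v,z)$ with $v$ in the pool of a vertex of $A_i\cap U_a$ and $z\in U_{a'}$, where $\max(a,a')=j$. Stop when $w$ vertices have been added to that tree. The $mw$ vertices added in round $j$ form $U_{j+1}$.

Unless it stops earlier, each tree has at least $(2j-1)(1-3\epsilon)mw^2b$ pairs revealed in round $j$. Put $\delta'=(1-3\epsilon)mw/L\in[\delta/4,\delta]$. The probability of $w$ successes is at least that for a binomial variable with success probability $p$ and mean at least $(2j-1)\delta'w$. By Stirling's formula, this is at least
$$
\exp\big(-w\,[\phi((2j-1)\delta')+o(1)]\big),\qquad\phi(y)=(y-1-\log y)\mathbf 1_{\{y\le1\}}.
$$
The function $\phi$ is convex with integral $1/2$, so $\sum_j\phi((2j-1)\delta')\le1/(4\delta')$. The stage therefore succeeds with probability at least
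$$\exp\Big(-\frac{L}{4(1-3\epsilon)}-o(L)\Big).$$

*Stage 3.* Suppose that the latest generation of a tree has $w'$ vertices. Test their pools against $U_1\cup\dots\cup U_J$ until $2w'$ vertices have been added. The relevant binomial mean is at least $J\delta'w'\ge4w'$, so this fails with probability at most $e^{-w'/2}$.

Repeat until the tree has at least $M/4$ vertices. It then has at most $M$ vertices, and its depth is at most $\log_2M+J<R$. The whole stage succeeds with probability at least $2^{-m}=e^{-o(L)}$.

Multiply the three bounds, and use $L=(\log N)/\lambda$ with $\lambda>1/4$. ∎

*Proof of Theorem 3.* After a successful attempt, the pools give $A$ at least $k=mMb/8$ outside neighbors, all within the $m$ balls. Put $x=\epsilon kp/4$. Then
$$x\ge\epsilon\delta(\log D)^{1+2\beta}/64.$$
Let $W$ be any connected set containing the balls. For an independent people graph of density $\epsilon p$, Lemma 2.2(b),(c) give
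$$
\mathbb P_{\epsilon p}(A\to W)\ge(1-o(1))\exp\big(-2(x+1)e^{-x}/(\epsilon p)\big).\tag{6.1}
$$
Since $x/\log D\to\infty$, the right side is $N^{-o(1)}$. By passing to subsequences, we may assume that one of two cases holds for all $N$.

*Case 1: $(\log D)^{1+\beta}\le\delta L$.* Here $D^R=N^{o(1)}$. Apply Lemma 2.3 with $\rho=R$ and $\ell=(\log N)^2/p$. In each region $W$, make an attempt with no forbidden vertices. By Lemma 6.2 and (6.1),
$$\mathbb P_{(1+\epsilon)p}(\{s_1,\dots,s_m\}\to W)\ge N^{-1+c_1-o(1)}.$$

The centers lie in a connected set $P\subset W$ of size at most $3Rm$. By Lemma 2.2(a),
$$\mathbb P_p(\{s_1\}\to P)\ge e^{-O(Rm\log D)}=e^{-o(L)},$$
because $m\le\delta L/w$ and $w\ge(\log D)^{1+\beta}/2$. Harris's inequality and Lemma 2.3 now give $\mathbb P_{(1+3\epsilon)p}(\mathtt{Solve})\to1$.

*Case 2: $(\log D)^{1+\beta}>\delta L$.* Here $m=1$ and $x/\log N\to\infty$. So the right side of (6.1) tends to $1$, also for $W=V$. It remains to find one successful attempt.

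We make $\lfloor N^{1-c_1/2}\rfloor$ attempts in turn. Before each, let $X_0$ be the union of the earlier trees. Let $X_{j+1}$ consist of $X_j$ and the vertices with more than $\epsilon b$ neighbors in $X_j$. Counting edges gives
$$|X_R|\le\big(1+D/(\epsilon b)\big)^R\,MN^{1-c_1/2}<N.$$

Choose the center outside $X_R$. In the pool of a vertex at depth $j$, forbid the members of $X_{R-j-1}$. By induction, vertices at depth $j$ lie outside $X_{R-j}$. So at most $\epsilon b$ vertices of each pool are forbidden.

This attempt reveals only pairs that avoid $X_0$, while all previously revealed pairs meet $X_0$. By Lemma 6.2, it succeeds with conditional probability at least $N^{-1+c_1}$. Hence some attempt succeeds with probability tending to $1$, and $\mathbb P_{(1+\epsilon)p}(\mathtt{Solve})\to1$.

Since $\lambda>1/4$ is arbitrary and $\epsilon$ is arbitrarily small, the theorem follows. ∎

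## Open problems

(i) We have no closed form for $\lambda(\mathbb Z^2)$. Theorem 2 and [GS] place it in $[0.1,0.606]$. What is its value?

(ii) How fast does $p_c\log N$ converge in Theorem 2?

(iii) Our theorems do not give the exact constant for the range-$r$ torus when $r\to\infty$ with $n$. Is it the analogue of $\lambda(G)$ for continuum percolation?

(iv) Does Theorem 3 hold with $\alpha=2$ if the codegrees are $o(D/(\log D)^2)$?
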